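\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newcommand{\str}{\mathtt{str}}
\newcommand{\lce}{\mathtt{lce}}
\newcommand{\lcp}{\mathtt{lcp}}
\newcommand{\PT}{\mathcal{T}}
\newcommand{\cut}[2]{#1\langle #2\rangle}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}

\title{Longest common extensions in the space of a grammar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a string $T$ of length $n$ generated by a grammar of size $g$, it is known that $O(g)$ words of space suffice to read any character of $T$ in $O(\log n)$ time. In the same space, the best known bound for computing the length $\ell$ of the longest common prefix of two suffixes of $T$ is $O(\log n+\log^2\ell)$, and logarithmic time has been reached only with special grammars, whose size bounds can exceed $g$ by a logarithmic factor or more. In this paper we show that every grammar, with or without run-length rules, supports such queries in $O(g)$ words of space and in $O(\log(2+n/g))$ worst-case time. Our technique starts from a heavy path decomposition of the grammar, and it adds to each nonterminal a constant number of fingerprints on average, taken at positions chosen by content. We prove that these fingerprints let a binary search descend two unrelated parse trees at constant amortized cost per step.
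\end{abstract}

\section{Introduction}

Given a string $T$ of length $n$, a \emph{longest common extension} (LCE) query asks for the length $\ell$ of the longest common prefix of two suffixes of $T$. The query is the basic step in comparing substrings, in detecting repetitions and palindromes, and in approximate matching \cite{LV89}. When $T$ is very repetitive, it is often stored as a context-free grammar of size $g\ll n$ that generates just $T$. Any such grammar supports random access to $T$ in $O(g)$ words and $O(\log n)$ time \cite{BLRSSW15,GJL21}, and the tradeoffs for random access are now known in almost all regimes \cite{DK26}. Whether LCE queries admit the same bounds has, to our knowledge, remained open.

Previous solutions give up either time or space (see Table~\ref{tab:lce}). Those that take $O(g)$ words perform a binary search with Karp-Rabin fingerprints. Every step of the search walks down to a leaf of the parse tree, which leads to $O(\log n\log\ell)$ time \cite{BGCSVV17}, or to $O(\log n+\log^2\ell)$ time with finger search \cite{BCCG18}. The faster ones replace the given grammar with one that parses equal substrings in nearly the same way \cite{NIIBT16,I17,KK23}. Their space is bounded in terms of the number $z$ of Lempel-Ziv phrases or of the substring complexity $\delta$, and such bounds can be $\Theta(g\log n)$: consider $\sqrt n$ distinct characters followed by a long run. Belazzougui and Cunial \cite{BC17} achieve $O(\log n)$ time in space proportional to the number $e_T$ of arcs of the CDAWG of $T$. They also show that the reversed CDAWG is a grammar for $T$, but this grammar can be polynomially larger than the smallest one.

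In this paper we answer LCE queries in $O(g)$ words and $O(\log(2+n/g))$ worst-case time for \emph{every} grammar, including grammars with run-length rules. Applied to the smallest such grammar, this matches or improves both the space and the time of every row of Table~\ref{tab:lce}. As a function of $n$, the time is within a factor $O(\log\log n)$ of the cell-probe lower bound, which holds even in $O(g\,\mathrm{polylog}\,n)$ words \cite{VY13,KK25}. Queries are deterministic. Our construction algorithm is randomized, and its running time is near-linear in $n$ rather than in $g$.

Our approach is related to the main idea of \cite{BC17}, which in turn follows \cite{BLRSSW15}. The heavy paths of the tree generated by a DAG collapse into a forest of the DAG, so a function that telescopes along paths can be evaluated on the tree with a constant number of words per arc. We use heavy paths in the form given to them by Ganardi \cite{Gan21}, and the function we evaluate is the fingerprint of the prefix that precedes a node. The new difficulty is that an LCE query descends \emph{two} trees, whose node boundaries are not aligned. We observe that a binary search need not probe a prescribed position: any nearby position will do, provided that both trees pick the same one. We pick it by content, in the spirit of minimizers \cite{SWA03,RHHMY04} and of synchronizing sets \cite{KK19}. Storing such positions at all scales would cost a logarithmic factor in space, so each nonterminal stores them just at the scale of its own length. Some probes then become impossible, and the core of our analysis shows that only $O(\log n)$ of them get in the way of any query.

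\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Reference & Space (words) & Query time\\
\hline
\cite{BGCSVV17} & $O(g)$ & $O(\log n\log\ell)$\\
\cite{BCCG18} & $O(g)$ & $O(\log n+\log^2\ell)$\\
\cite{BC17} & $O(e_T)$ & $O(\log n)$\\
\cite{NIIBT16} & $O(z\log n\log^* n)$ & $O(\log n+\log\ell\log^* n)$\\
\cite{I17} & $O(z\log(n/z))$ & $O(\log n)$\\
\cite{KK23} & $O\big(\delta\log\frac{n\log\sigma}{\delta\log n}\big)$ & $O(\log n)$\\
\hline
Theorem~\ref{thm:main} & $O(g)$ & $O(\log(2+n/g))$\\
\hline
\end{tabular}
\caption{LCE queries on a compressed string of length $n$ on an alphabet of size $\sigma$, where $\ell$ is the answer. In the last row the grammar can contain run-length rules.}
\label{tab:lce}
\end{table}

\section{Preliminaries}

Our model is the word RAM with multiplication and division, on words of $\Omega(\log n)$ bits. Logarithms are binary, positions start from zero, and $n$ exceeds a suitable constant. We use the dynamic fusion trees of P\u{a}tra\c{s}cu and Thorup \cite{PT14}: a set of $O(\log n)$ integer keys can be stored in linear space, with insertions, deletions and predecessor queries in constant worst-case time.

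\subsection{Strings}

Let $T\in[1..\sigma]^n$. Renaming characters does not affect our queries, so we assume $\sigma\le n$. We write $S[a..b)$ for $S[a]\cdots S[b-1]$, $P^\infty$ for the infinite repetition of a nonempty string $P$, and $\lcp(S,S')$ for the length of the longest common prefix of $S$ and $S'$. Thus $\lce(i,j)=\lcp(T[i..n),T[j..n))$. A string $S$ has \emph{period} $\pi$ iff $S[a]=S[a+\pi]$ whenever both sides are defined.

\begin{property}[\cite{FW65}]\label{prop:fw}
Two infinite strings with periods $\pi$ and $\pi'$ that agree on their first $\pi+\pi'$ characters are equal.
\end{property}

Let $q=\Theta(n^{11})$ be a prime, and let $\rho\in\mathbb{F}_q$ satisfy $\rho\ne0$ and $\rho^\pi\ne1$ for all $\pi\in[1..n]$. The \emph{fingerprint} \cite{KR87} of a finite string $V$ is $\varphi(V)=\sum_a V[a]\rho^a$. Summing the geometric series, we also set
\[
\varphi(VP^\infty)=\varphi(V)+\rho^{|V|}\,\frac{\varphi(P)}{1-\rho^{|P|}}\qquad(|P|\le n).
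\]
In both cases, $\varphi$ is the value at $\rho$ of the rational function whose power series has the characters of the string as coefficients. It follows that $\varphi$ depends just on the string, and that $\varphi(VU)=\varphi(V)+\rho^{|V|}\varphi(U)$ for every finite $V$.

Let $\mathcal U$ be the set of all strings $V$ and $VP^\infty$ such that $V$ and $P$ are substrings of $T$. We call $\rho$ \emph{valid} iff $\varphi$ is injective on $\mathcal U$. There are $O(n^8)$ pairs of distinct strings in $\mathcal U$, and the two rational functions of a pair differ by a fraction whose numerator is nonzero and has degree $O(n)$. Thus:

\begin{property}\label{prop:valid}
A random $\rho$ is valid with probability $1-O(n^{-2})$.
\end{property}

In what follows we fix a valid $\rho$.

\subsection{Grammars}\label{sec:grammars}

A \emph{grammar} is an ordered DAG in which every node $v$ generates a substring $\str(v)$ of $T$, of length $|v|$, in one of three ways. A \emph{sink} generates one character. A \emph{concatenation node} has two out-neighbors $u,u'$, and it generates $\str(u)\str(u')$. A \emph{run node} has one out-neighbor $u$ and an exponent $t\ge2$, and it generates $\str(u)^t$. The \emph{size} of a grammar is its number of nodes. A rule with a longer right-hand side can be put in this form with a proportional number of nodes. In a grammar \emph{for} $T$, one node generates $T$ and reaches all the others, so the size is $O(n)$.

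The \emph{parse tree} $\PT(v)$ is the binary tree obtained by unfolding the DAG from $v$, with runs unfolded as follows. A tree node that stands for $t\ge2$ copies of $u$ has two children, which stand for $F$ and for $t-F$ copies, where $F$ is the largest Fibonacci number not exceeding $t/2$. One copy of $u$ unfolds to $\PT(u)$. Since $F>t/4$, both children stand for more than $t/4$ and fewer than $3t/4$ copies.

We identify a node $\nu$ of $\PT(v)$ with its interval of positions in $S=\str(v)$, and we denote its length by $|\nu|$. The \emph{split} of an internal node is the first position of its right child. The \emph{class} of $\nu$ is $\lfloor\log|\nu|\rfloor$. The \emph{descriptor} of $\nu$ consists of the grammar node (and the number of copies) that $\nu$ stands for, of the first position $o$ of $\nu$, and of the values $\rho^o$ and $\varphi(S[0..o))$. The last three values telescope along a path, like the path functions of \cite{BC17}: moving to a left child leaves them unchanged, and moving to a right child composes them with the corresponding values of its sibling.

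\begin{lemma}\label{lem:descriptor}
With $O(1)$ words per grammar node, and $O(1)$ more words in each descriptor, we can compute the descriptors of the children of a tree node from its descriptor in constant time.
\end{lemma}
\begin{proof}
We need the length $h$, the power $\rho^h$, and the fingerprint of the left child. We store such values at every grammar node, which settles concatenations. At a run node with out-neighbor $u$, let $\eta=\rho^{|u|}$. We store $\varphi(\str(u)^\infty)$, so that $\varphi(\str(u)^F)=(1-\eta^F)\,\varphi(\str(u)^\infty)$, and it remains to compute $\eta^F$. If $F=F_j$, we keep in the descriptor $F_j$, $F_{j+1}$, $\eta^{\pm F_j}$ and $\eta^{\pm F_{j+1}}$, and we store their initial values at the run node. Since $F_{j-1}=F_{j+1}-F_j$, we can decrement $j$ with one subtraction and two multiplications (this reversibility is well known, see e.g.\ \cite{Kal17}). A child stands for more than a quarter of the copies of its parent, so $O(1)$ decrements suffice.
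\end{proof}

\subsection{Heavy paths}

We need parse trees in which lengths decrease geometrically along every path. Ganardi \cite{Gan21} obtains them from a heavy path decomposition and from the following result.

\begin{lemma}[\cite{Gan21}]\label{lem:ganardi}
Consider a rooted tree with $t$ edges, each labeled by a character that has a positive integer weight, and let the weight of a string be the sum of the weights of its characters. We can build in $O(t)$ time $O(t)$ acyclic context-free rules, one per nonterminal and of constant length, such that: (1) the label of every nonempty path from the root is generated by some nonterminal; (2) every nonterminal in the right-hand side of a rule has at most half the weight of the left-hand side.
\end{lemma}

We repeat his reduction, to check that it tolerates run nodes.

\begin{lemma}\label{lem:contracting}
There is a constant $c$ such that every grammar $G$ can be transformed, in linear time, into a grammar of size $O(|G|)$ that keeps all nodes of $G$ with their strings, and in which every root-to-leaf path of every parse tree contains at most $c$ nodes of each class.
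\end{lemma}
\begin{proof}
Call an arc $(v,u)$ \emph{heavy} iff $|u|>|v|/2$, and \emph{light} otherwise. At most one heavy arc leaves each node, and none leaves a run node, so heavy arcs form a forest directed towards its roots. If $v$ is a non-root node in the tree of root $r$, then $\str(v)=L_v\,\str(r)\,R_v$, where $L_v$ and $R_v$ are generated by the light out-neighbors that hang to the left and to the right of the path from $v$ to $r$. Each such out-neighbor has length at most $|v|/2$.

Regard light out-neighbors as characters, weighted by their lengths. Label every heavy arc with the light out-neighbor to its right, and contract the arcs that have none. Then $R_v$ is the label of a path from the root, thus Lemma~\ref{lem:ganardi} provides nonterminals for all nonempty strings $R_v$ with $O(|G|)$ rules overall. We handle the strings $L_v$ symmetrically. We replace the rule of every non-root node with $v\to L_v\,r\,R_v$, we remove unary rules and unused nonterminals, and we binarize.

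Consider a path in a parse tree, and call \emph{old} its nodes that come from $G$. The old node that follows an old node $v$ either has length at most $|v|/2$, or it is the root $r$, and in the latter case the next old node has length at most $|r|/2$. Thus each class contains at most two old nodes of the path. In a stretch without old nodes, lengths halve every $O(1)$ steps, by Lemma~\ref{lem:ganardi} or by the way runs are unfolded. The nodes of one class are consecutive in the path, so they are $O(1)$.
\end{proof}

We call \emph{contracting} a grammar with the property in Lemma~\ref{lem:contracting}. A parse tree with $m\ge2$ leaves then has height $O(\log m)$, so we can extract $h$ consecutive characters in $O(\log m+h)$ time. We say that a tree node $\nu$ is \emph{near} an integer $x$ iff $\nu$ contains a position at distance at most $2|\nu|$ from $x$.

\begin{lemma}\label{lem:count}
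In a parse tree with $m\ge2$ leaves of a contracting grammar:
\begin{enumerate}
\item If $L$ is a power of two, an interval of at most $D$ positions intersects at most $8cD/L$ nodes whose length is in $[L..D]$.
\item For every $x$, there are $O(\log m)$ nodes near $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
A node of class $h$ that intersects an interval of at most $D$ positions contains a multiple of $2^h$ at distance less than $2^h$ from the interval. There are at most $D/2^h+3$ such multiples, and each lies in at most $c$ nodes of class $h$. If $2^h\le D$, this gives at most $4cD/2^h$ nodes, and summing over all $h$ with $L\le2^h\le D$ proves the first claim. A node of class $h$ near $x$ intersects $[x-2^{h+2}..x+2^{h+2}]$, so there are at most $12c$ such nodes in each class.
\end{proof}

In what follows, $C$ is the smallest power of two that is at least $64c$.

\section{Longest common extension queries}

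We first describe how to cut a string at a position that depends just on its local content. Let $\lambda\ge8$ be a power of two, and let $\tau=\lambda/2$. A \emph{fragment} is a substring of $T$ of length $\tau$. It is \emph{periodic} iff it has a period of at most $\tau/3$. A \emph{ranking} is a total order on the distinct nonperiodic fragments. We use one ranking for each $\lambda\le n$. Rankings are needed during construction only.

\begin{definition}[Stem]
Let $X$ be a substring of $T$ of length $\lambda$. If $X$ contains a periodic fragment, let $p$ be the starting position of the leftmost one, let $\pi$ be its smallest period, and let $\kappa(X)=X[0..p)\,X[p..p+\pi)^\infty$. Otherwise, let $p$ be the leftmost starting position of the smallest fragment of $X$ in the ranking, and let $\kappa(X)=X[0..p)$. We call $\kappa(X)$ the \emph{stem} of $X$. Given a substring $S$ of $T$ and $y\in[0..|S|-\lambda]$, we set
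\[
\cut{S}{y}=S[0..y)\,\kappa\big(S[y..y+\lambda)\big),
\]
and we call $y\ge1$ a \emph{break} of $S$ iff $\cut{S}{y}\ne\cut{S}{y-1}$.
\end{definition}

The value of $\lambda$ will be clear from the context. Note that $\cut{S}{y}\in\mathcal U$. Note also that, if $W=S[o..o+|W|)$, then
\begin{equation}\label{eq:local}
\cut{S}{o+y}=S[0..o)\,\cut{W}{y}\qquad\text{for all }y\in[0..|W|-\lambda].
\end{equation}
Making the stem infinite in the periodic case keeps $\cut{S}{y}$ constant while $y$ moves inside a periodic region, where content alone cannot single out a position.

\begin{lemma}\label{lem:breaks}
Let $S$ be a substring of $T$ with $|S|\ge\lambda$. Under a uniformly random ranking, $S$ has $O(|S|/\lambda)$ breaks in expectation, and it has $O((|S|/\lambda)\log n)$ breaks with probability $1-O(n^{-3})$.
\end{lemma}
\begin{proof}
Call a position of $S$ periodic or nonperiodic according to the fragment that starts there. For a periodic position $p$ with smallest period $\pi$, let $E(p)=S[0..p)\,S[p..p+\pi)^\infty$. This string agrees with $S$ on $[0..p+\tau)$. Let $p<p'\le p+\tau/3$. If both positions are periodic, then $E(p)$ and $E(p')$ have periods at most $\tau/3$ from $p'$ on, and they agree up to position $p+\tau-1$, that is, on at least $2\tau/3$ characters from $p'$ on. Thus $E(p)=E(p')$ by Property~\ref{prop:fw}. If both positions are nonperiodic, their fragments are distinct, since otherwise $p'-p$ would be a period of the first.

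Partition the starting positions of fragments into $O(|S|/\lambda)$ \emph{blocks} of $b=\lfloor\tau/3\rfloor+1$ consecutive positions (the last can be shorter). Let $a(y)\in[y..y+\tau]$ be the position of $S$ that is \emph{selected} in the definition of $\kappa(S[y..y+\lambda))$. Then $\cut{S}{y}$ equals $E(a(y))$ if $a(y)$ is periodic, and $S[0..a(y))$ otherwise. Giving rank $-\infty$ to periodic positions, $a(y)$ is the leftmost minimum in a sliding window, so it is nondecreasing in $y$. At a break we have $a(y)\ne a(y-1)$, and either one of the two positions is nonperiodic, or they lie in different blocks. The number of breaks is therefore at most the number of blocks, plus twice the number of selected nonperiodic positions.

If $a=a(y)$ is nonperiodic, the whole window $[y..y+\tau]$ is nonperiodic, and it extends by at least $\tau/2\ge b-1$ positions on one side of $a$. Thus $a$ holds the smallest of the $b$ distinct fragments at $[a-b+1..a]$, or the smallest of those at $[a..a+b-1]$. This happens with probability at most $2/b$, which proves the first bound.

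The window also contains the first or the last position of the block of $a$. Thus $a$ is a left-to-right or a right-to-left minimum among the nonperiodic positions of its block. The number $R$ of left-to-right minima of $h\le n$ distinct elements in random order is a sum of independent indicators with means $1,1/2,\dots,1/h$. Hence $\mathbb E[2^R]=h+1$, and $\Pr[R\ge5\log n]=O(n^{-4})$. A union bound over blocks and directions proves the second bound.
\end{proof}

Recording the breaks of a nonterminal for all values of $\lambda$ would be too expensive. We record them just when $\lambda$ is within a constant factor of the length of the nonterminal.

\begin{lemma}\label{lem:tables}
Let $G$ be a contracting grammar of size $O(n)$. There are rankings, and a data structure of $O(|G|)$ words, with the following property. Let $S=\str(v)$ for a node $v$ of $G$. Given a power of two $\lambda\ge8$, the descriptor of a node $\nu$ of $\PT(v)$ with $|\nu|\le C\lambda$, and a position $y$ with $[y..y+\lambda)\subseteq\nu$, the data structure returns $\varphi(\cut{S}{y})$ in constant time.
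\end{lemma}
\begin{proof}
We tabulate the string of every grammar node and, for every run node with out-neighbor $u$ and exponent $t$, the strings $\str(u)^{t'}$ with $2\le t'\le\min\{t,6C\}$. For every such string $W$, and for each of the $O(1)$ values of $\lambda$ with $\lambda\le|W|\le C\lambda$, we store position zero and all breaks of $W$ in a fusion tree, and we attach $\varphi(\cut{W}{y})$ to each stored position $y$. There are $O(|G|)=O(n)$ tables. By Lemma~\ref{lem:breaks}, Markov's inequality and a union bound, with probability at least $1/2$ their total size is $O(|G|)$ and each has $O(\log n)$ entries. We fix rankings for which this holds.

Let $W$ be the string of $\nu$, and let $o$ be the first position of $\nu$. By (\ref{eq:local}),
\[
\varphi(\cut{S}{y})=\varphi(S[0..o))+\rho^o\,\varphi(\cut{W}{y-o}),
\]
and the descriptor provides everything but the last factor. If $W$ is tabulated, that factor is found with one predecessor query. Otherwise $W=\str(u)^{t'}$ with $t'>6C$, so $|u|<\lambda/6=\tau/3$. All fragments of $W$ are then periodic, and $\cut{W}{y-o}=\str(u)^\infty$ by Property~\ref{prop:fw}. The fingerprint of this string is stored at the run node.
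\end{proof}

Consider now two nodes $v,v'$ of a contracting grammar, with strings $S,S'$, and two positions $i<|S|$ and $i'<|S'|$. Let $m=\max\{2,|S|,|S'|\}$, let $M=\min\{|S|-i,|S'|-i'\}$, and let $\ell=\lcp(S[i..|S|),S'[i'..|S'|))$. We treat $\PT(v)$ and $\PT(v')$ as separate trees even if $v=v'$. An \emph{offset} $y$ corresponds to position $i+y$ in the first tree and to position $i'+y$ in the second. We call a node of either tree \emph{near} iff it is near the position that corresponds to offset $\ell$. By Lemma~\ref{lem:count} there are $O(\log m)$ near nodes.

\begin{definition}[Cell]
A \emph{cell} of level $k\ge3$ is an interval of offsets $[y..y+\lambda)$, where $\lambda=2^k$ and $y$ is an integer multiple of $\lambda$. A cell contained in $[0..M)$ is \emph{covered} iff, in each of the two trees, the corresponding positions lie inside one node of length at most $C\lambda$. Otherwise it is \emph{blocked}. Cells not contained in $[0..M)$ are neither covered nor blocked.
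\end{definition}

A covered cell allows us to \emph{test} whether the strings
\[
U=S[i..i+y)\,\kappa\big(S[i+y..i+y+\lambda)\big),\qquad
U'=S'[i'..i'+y)\,\kappa\big(S'[i'+y..i'+y+\lambda)\big)
\]
are equal. Indeed $U,U'\in\mathcal U$, and $\rho^i\varphi(U)=\varphi(\cut{S}{i+y})-\varphi(S[0..i))$, and similarly for $U'$. Once $\rho^i$, $\rho^{i'}$, $\varphi(S[0..i))$ and $\varphi(S'[0..i'))$ are known, the test takes constant time by Lemma~\ref{lem:tables}, given the two covering nodes. Since a stem depends just on the content of the cell, we have:

\begin{property}\label{prop:test}
If $U=U'$, then $\ell\ge y$. If $U\ne U'$, then $\ell<y+\lambda$.
\end{property}

Blocked cells cannot be tested, and a single level can have many of them next to the mismatch. However, there are few over all levels. Let $a_k^+$ (respectively, $a_k^-$) be the number of consecutive blocked cells of level $k$ immediately to the right (respectively, to the left) of the cell that contains offset $\ell$.

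\begin{lemma}\label{lem:blocked}
$\sum_{k=3}^{\lceil\log M\rceil}(a_k^++a_k^-)=O(\log m)$.
\end{lemma}
\begin{proof}
We bound the sum of the values $a_k^+$, since the other sum is symmetric. For every blocked cell of level $k$, choose a tree in which no node of length at most $C\lambda$ contains the cell, and call \emph{witness} the lowest node of that tree that contains it. A witness is longer than $C\lambda$, and its split lies in the cell. Distinct cells of the same level have therefore distinct witnesses.

For a power of two $D$, let $n_D$ be the number of nodes, in the two trees, that are longer than $D$ and whose split is at distance strictly between $D/2$ and $2D$ from offset $\ell$. All such nodes are near, and each is counted for at most two values of $D$. Thus $\sum_D n_D=O(\log m)$.

Levels with $a_k^+\le1$ contribute $O(\log m)$ overall. For any other level, let $a$ be the largest power of two not exceeding $a_k^+$, and let $D=a\lambda$. Number the cells to the right of the cell of $\ell$ starting from one, and consider cells $a/2+1,\dots,a$. They are blocked, they form an interval of $D/2$ offsets, and all their offsets are at distance strictly between $D/2$ and $2D$ from $\ell$. By Lemma~\ref{lem:count}, at most $2\cdot8cD/(C\lambda)\le a/4$ of their $a/2$ witnesses have length at most $D$. The other witnesses are counted by $n_D$, so $a\le4n_D$.

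Finally, since $D=a2^k$, the levels that yield the same $D$ have distinct values of $a$. These values are powers of two not exceeding $4n_D$, so they add up to at most $8n_D$. The claim follows from $a_k^+<2a$.
\end{proof}

\begin{lemma}\label{lem:nodes}
Let $G$ be a contracting grammar of size $O(n)$. There is a data structure of $O(|G|)$ words that, given $v$, $v'$, $i$ and $i'$ as above, returns $\ell$ in $O(\log m)$ worst-case time.
\end{lemma}
\begin{proof}
We store the data of Lemmas~\ref{lem:descriptor} and~\ref{lem:tables}. If $M<8$, we extract and compare characters. Otherwise, we descend to leaves $i$ and $i'$, to obtain the four values needed by tests. We maintain integers $\alpha\le\ell\le\beta$, initially $\alpha=0$ and $\beta=M$, and we process levels $k=\lceil\log M\rceil,\dots,3$ in this order. At level $k$ we inspect every cell $[y..y+\lambda)$ that is contained in $[\alpha..\beta)$ at the beginning of the level. If the cell is covered, we test it: we set $\alpha$ to $\max\{\alpha,y\}$ if $U=U'$, and we set $\beta$ to $\min\{\beta,y+\lambda\}$ otherwise. After level 3, we extract and compare the characters at offsets $[\alpha..\beta)$. The answer is correct by Property~\ref{prop:test}.

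We first bound the number of inspected cells. Let $[y..y+\lambda)$ be the first cell of level $k$ to the right of the cell of $\ell$ that is not blocked, so that $y>\ell\ge\alpha$. If this cell is not inspected, then $\beta<y+\lambda$ already. If it is inspected, it is covered, and its test must give $U\ne U'$. In both cases $\beta\le y+\lambda$ at the end of the level. Symmetrically, the first cell to the left that is not blocked either starts before $\alpha$, or it is tested and gives $U=U'$. Thus, at the end of level $k$,
\[
\beta-\alpha\le(a_k^++a_k^-+3)\,2^k.
\]
Let $D_k$ be the value of $\beta-\alpha$ at the beginning of level $k$. We have $D_k/2^k\le1$ at the first level, so Lemma~\ref{lem:blocked} gives
\begin{equation}\label{eq:sum}
\sum_k D_k/2^k=O(\log m).
\end{equation}
We therefore inspect $O(\log m)$ cells. By the same lemma, we extract $O(\log m)$ characters at the end.

It remains to decide whether a cell is covered, and to find the covering nodes. For each tree we keep a \emph{frontier}, namely a set of nodes that partitions the positions, initially just the root. Descriptors of frontier nodes are kept in a fusion tree, keyed by their first position. To inspect a cell, we find the frontier node that contains the first position of the cell. While such node is longer than $C\lambda$, we replace it with its children, and we move to the child that contains the position. Since $\lambda$ never increases, all proper ancestors of frontier nodes are longer than $C\lambda$. Thus we reach the highest node of length at most $C\lambda$ that contains the position, and the cell is covered iff this node contains the whole cell in both trees.

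A node replaced at level $k$ intersects the $D_k$ offsets of $[\alpha..\beta)$, and $\alpha\le\ell\le\beta$. If it is longer than $D_k$, it is near, and there are $O(\log m)$ near nodes over all levels. Otherwise its length is in $[C2^k..D_k]$, and there are $O(D_k/2^k)$ such nodes by Lemma~\ref{lem:count}. No node is replaced twice, so by (\ref{eq:sum}) there are $O(\log m)$ replacements. Frontiers have thus $O(\log m)$ elements, and each operation on them takes constant time.
\end{proof}

Lemmas~\ref{lem:contracting} and~\ref{lem:nodes} already give $O(g)$ words and $O(\log n)$ time. To reach the final bound, we apply them just to short extensions, and we handle long extensions with a sample of suffixes, along the lines of \cite{KK19}.

\begin{theorem}\label{thm:main}
Let $T$ be a string of length $n$ generated by a grammar of size $g$, possibly with run-length rules, and let $s\ge g$. There is a data structure that takes $O(s)$ words of space, and that answers every query $\lce(i,j)$ deterministically in $O(\log(2+n/s))$ worst-case time. There is also a randomized algorithm that builds it in $O(n\log n)$ expected time, and whose output is correct on all queries with probability $1-O(n^{-2})$.
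\end{theorem}
\begin{proof}
Let $\Lambda$ be the smallest power of two that is at least $\max\{8,n/s\}$, and assume $i\ne j$.

We first compute $\min\{\lce(i,j),\Lambda\}$. We make the grammar contracting, and we partition $T$ into \emph{pieces}, which are the highest nodes of its parse tree with length at most $\Lambda$. By Lemma~\ref{lem:count}, there are $O(1+n/\Lambda)$ pieces. We add a run node for every piece that stands for several copies of a node, so that all pieces are generated by grammar nodes. For every multiple $h<n$ of $\Lambda$, we add a nonterminal $v_h$ that concatenates the pieces intersecting $[h..h+2\Lambda)$, and we record where it starts in $T$. We have $|v_h|\le4\Lambda$, and each piece is used at most three times, so the binarized grammar has size $O(g+n/\Lambda)$. We make it contracting again, and we apply Lemma~\ref{lem:nodes}. The substring $T[i..\min\{i+\Lambda,n\})$ lies inside $v_h$ for $h=\Lambda\lfloor i/\Lambda\rfloor$, and the same holds for $j$. One query to Lemma~\ref{lem:nodes} gives thus the required minimum in $O(\log\Lambda)$ time.

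Assume now that $\lce(i,j)\ge\Lambda$, and let $X=T[i..i+\Lambda)=T[j..j+\Lambda)$. We use stems of strings of length $\Lambda$, with a ranking under which $T$ has $O(n/\Lambda)$ breaks (Lemma~\ref{lem:breaks}). Let $e(y)=\lcp(T,\cut{T}{y})$. This function changes only at breaks, so it has $O(n/\Lambda)$ distinct values. We store the sorted list of zero and all breaks, their values of $e$, and a pointer into the list for every multiple of $\Lambda$. We can then compute $e(i)$ and $e(j)$ with binary searches on $O(\Lambda)$ entries. We also sort the suffixes of $T$ that start at values of $e$, and we build a range-minimum data structure \cite{BF00} on the lengths of the longest common prefixes of adjacent ones. This gives the LCE of any two such suffixes in constant time.

Let $d_i=e(i)-i=\lcp(T[i..n),\kappa(X))$, and define $d_j$ similarly. If $d_i\ne d_j$, then after $\min\{d_i,d_j\}$ characters one suffix still follows $\kappa(X)$, whereas the other ends or departs from it. The answer is thus $\min\{d_i,d_j\}$. Otherwise, the answer is $d_i+\lce(e(i),e(j))$. The total space is $O(g+n/\Lambda)\subseteq O(s)$ words.

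To build the data structure, we decompress $T$, and we compute its suffix array, its LCP array, and its maximal repetitions \cite{BIINTT17}. We draw $\rho$ at random, and we compute the fingerprints of all prefixes of $T$, as well as $\rho^{\pm h}$ and $(1-\rho^h)^{-1}$ for all $h\in[1..n]$. This takes $O(n\log n)$ time. For each $\lambda$ we then do the following in $O(n)$ time. We group equal fragments using the two arrays. We read the periodic fragments and their periods off the repetitions, using the fact that a periodic fragment lies in exactly one maximal repetition of period at most $\tau/3$. We draw a ranking, and we compute all selected positions with a sliding-window minimum. This yields $\varphi(\cut{T}{y})$ for all $y$, hence the breaks of $T$. By (\ref{eq:local}), each table of Lemma~\ref{lem:tables} can be copied from one occurrence of its string in $T$, in $O(\log n)$ time. The value $e(y)$ is the selected position in the nonperiodic case, and the end of the repetition otherwise. We redraw the rankings if the size bounds are violated, which happens $O(1)$ times in expectation. The result is correct whenever $\rho$ is valid, so Property~\ref{prop:valid} concludes the proof.
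\end{proof}

Note that the validity of $\rho$ can be checked in polynomial time by enumerating $\mathcal U$, so an error-free construction exists as well. Every string has a grammar with run-length rules of size $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ \cite{KNO24}, and grammars of size $O(z\log(2n/z))$ \cite{Ryt03} and $O(e_T)$ \cite{BC17}. Thus, the following bound is asymptotically at most each bound in Table~\ref{tab:lce}.

\begin{corollary}
Let $g^*$ be the size of the smallest grammar with run-length rules for a string $T$ of length $n$. There is a representation of $T$ that takes $O(g^*)$ words of space, and that supports random access and LCE queries in $O(\log(2+n/g^*))$ worst-case time.
\end{corollary}

Here random access is a descent from one of the nonterminals $v_h$ in the proof of Theorem~\ref{thm:main}.

\section{Extensions and conclusion}

Several other queries follow from Theorem~\ref{thm:main} by standard reductions. Let $t=\log(2+n/g)$. We can compare two substrings of $T$ lexicographically in $O(t)$ time, with one LCE query and two accesses. The concatenation of $T$ and its reverse has a grammar of size $2g+1$, so we can also compute, in $O(t)$ time and $O(g)$ words, the longest common suffix of two prefixes and the longest palindrome with a given center. We can decide whether two substrings are at Hamming distance at most $k\ge1$ in $O(kt)$ time, and whether they are at edit distance at most $k$ in $O(k^2t)$ time \cite{LV89}. A collection of strings generated by one grammar can be handled by concatenating them.

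The gap between our bound and the $\Omega(\log n/\log\log n)$ lower bound is not specific to LCE queries. On a binary alphabet, one LCE query against a fixed position reveals a character, so $o(\log n)$ time in $O(g)$ words for LCE queries would give the same for random access. A natural question is whether LCE queries also follow the tradeoff of \cite{DK26} when more space is available, for example with $O(\log n/\log\log n)$ time in $O(g\log^\epsilon n)$ words.

Our construction decompresses $T$, because a random ranking involves all fragments. Queries rely just on the stem being a function of content with few breaks, so the stem could be replaced by any other function of this kind. We leave open whether one of them can be tabulated in $O(g\,\mathrm{polylog}\,n)$ time, possibly deterministically. We also leave open whether the same tables can support internal pattern matching in $O(g)$ words and logarithmic time.

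\end{document}
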